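\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ol}{\overline}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\pt}{\partial}
\newcommand{\db}{\ol\partial}
\newcommand{\we}{\wedge}
\newcommand{\oWP}{\omega^{WP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Weil-Petersson current without flattening]{The Weil-Petersson current\\ for moduli of vector bundles\\ without flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
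Biswas and Schumacher showed that the Weil-Petersson form of a family of stable vector bundles extends as a closed positive current when the family degenerates to coherent sheaves. They deduced that it extends to a compactification of the moduli space. We give a short proof that uses neither flattening nor the heat equation. A partition of unity yields a metric whose curvature is bounded from above, and this one-sided bound already controls the mass of the Weil-Petersson form. The proof also applies to degenerating families on K\"ahler orbifolds.
\end{abstract}

\maketitle

\section{Introduction}
A holomorphic family of stable vector bundles on a compact K\"ahler manifold induces a closed semipositive $(1,1)$-form on its parameter space, the Weil-Petersson form. Teleman proved that this form extends as a closed positive current across the locus where the bundles cease to be stable \cite[Theorem~1.4]{tele}. Biswas and Schumacher \cite{bs} allowed the bundles to degenerate to coherent sheaves. For projective manifolds they obtained in this way an extension to a compactification of the moduli space, as Teleman had conjectured. We give a simpler proof of their two statements (Theorems~\ref{th:mod} and~\ref{th:fam}).

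Like the proof in \cite{bs}, ours starts from Teleman's idea of comparing the Hermite-Einstein metrics with an initial metric by means of the Donaldson functional. For a sheaf that is not locally free, the difficulty is to control the contribution of the initial metric. In \cite{bs} this takes three applications of Hironaka's flattening theorem and a theorem of Varouchas on the continuity of potentials of fiber integrals. In addition, the determinant of the metric is normalized so that the heat flow can be used, and the local extensions are patched by means of Siu's decomposition theorem.

We observe that only an upper bound for this contribution is needed, and that it follows from an upper bound for the curvature. A metric with such a bound can be written down in terms of local generators of the dual sheaf. A sum-of-squares identity then reduces the estimate to the determinant of the sheaf, which is a line bundle even where the sheaf is singular. The resulting mass bound is turned into an extension by Skoda's classical theorem. None of the steps listed in the previous paragraph occurs. Resolution of singularities enters only when we pass to the moduli space, where it is part of the statement.

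The family need not be flat, and its determinant may vary. Since nothing is blown up, the theorem for families also holds on orbifolds. That case was left conditional on an orbifold flattening theorem in \cite[Section~5.3]{bs}. We do not repeat the application to determinant line bundles given in \cite[Section~5.4]{bs}.

The individual ingredients are known. The gluing of metrics is modeled on Demailly's gluing of almost plurisubharmonic functions \cite{dem-reg}. Metrics on coherent sheaves were built in this way by Ou \cite{ou} and, on orbifolds, by Das and Ou \cite[Lemma~3.7]{das-ou}. The sum-of-squares identity rests on the positivity of the second Segre form, due to Guler \cite{guler} (see also \cite{diverio}). Our contribution is their use in the mass estimate of Section~\ref{se:ext}.

\section{Families of stable and Hermite-Einstein bundles}\label{se:fam}
Let $(X,\omega_X)$ be a compact connected K\"ahler manifold of dimension $n$, and let $S$ be a connected complex manifold. Stability means slope stability with respect to $\omega_X$. We denote the pull-back of $\omega_X$ to $X\times S$ by $\omega$ and set
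\[
\eta=\frac{\omega^{n-1}}{(n-1)!},\qquad dd^c=\ii\pt\db .
\]
The symbol $\int_X$ stands for integration along the fibers of $X\times S\to S$. It commutes with $d$ and $dd^c$, and it maps a product of $n+1$ semipositive $(1,1)$-forms to a semipositive $(1,1)$-form.

In this section $\cE$ is a holomorphic vector bundle of rank $r$ on $X\times S$ whose fibers $\cE_s$ are stable. For a hermitian metric $K$ on $\cE$ with curvature $F_K$ we put
\[
\Theta_K=\ii F_K-c\,\omega\id,\qquad
W(K)=-\frac12\int_X\tr(\Theta_K\we\Theta_K)\we\eta .
\]
The constant $c$ is defined by $\int_X\tr\Theta_K\we\eta=0$. It depends neither on $s$ nor on $K$. The $(1,1)$-form $W(K)$ on $S$ is closed by the Bianchi identity.

By the theorem of Donaldson and Uhlenbeck-Yau \cite{do,uy}, each $\cE_s$ carries a Hermite-Einstein metric, unique up to a constant factor. By the implicit function theorem these metrics can locally be chosen to depend smoothly on $s$ (cf.\ \cite{st,tele}). A partition of unity on $S$ then gives a metric $H$ on $\cE$ with
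\begin{equation}\label{eq:he}
(\Theta_H\we\eta)|_{X\times\{s\}}=0\qquad\text{for all }s\in S.
\end{equation}
The Weil-Petersson norm of $v\in T_sS$ is the $L^2$-norm of the harmonic representative of its Kodaira-Spencer class in $H^1(X,\mathrm{End}\,\cE_s)$. The associated semipositive $(1,1)$-form is $\oWP$. It is compatible with base change.

Part (i) below is the fiber integral formula of Schumacher and Toma \cite{st}. Part (ii) says that Hermite-Einstein metrics minimize the Donaldson functional \cite{do}, in the version with parameters used in \cite{tele}. We include the proofs.

\begin{proposition}\label{pr:don}
{\rm (i)} We have $\oWP=W(H)$. In particular $\oWP$ is closed.

{\rm (ii)} For every hermitian metric $K$ on $\cE$ there is a smooth function $M\leq0$ on $S$ such that $\oWP=W(K)+dd^cM$.
\end{proposition}

\begin{proof}
(i) We may assume that $S$ is a disk with coordinate $z^0=s$. Let $z^1,\dots,z^n$ be coordinates on $X$, write $\Theta_H=\ii\sum\Theta_{j\bar k}\,dz^j\we d\bar z^k$, and let Greek indices run from $1$ to $n$. In a holomorphic frame,
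\[
\kappa:=\sum_\beta\Theta_{0\bar\beta}\,d\bar z^\beta=-\db_X(H^{-1}\pt_sH).
\]
Under a change of frame $G$ the local endomorphism $H^{-1}\pt_sH$ changes by the Kodaira-Spencer cocycle $G^{-1}\pt_sG$. So $\kappa$ represents the Kodaira-Spencer class of $\pt_s$, up to sign. Use normal coordinates at a point of $X$, with $\omega_X=\ii\sum dz^\alpha\we d\bar z^\alpha$ at that point. There \eqref{eq:he} says that $\sum\Theta_{\alpha\bar\alpha}=0$ for all $s$, and the Bianchi identity gives
\[
-\db^*\kappa=\sum_\alpha\nabla_\alpha\Theta_{0\bar\alpha}=\nabla_0\sum_\alpha\Theta_{\alpha\bar\alpha}=0.
\]
Thus $\kappa$ is harmonic. At the same point
\[
-\frac12\tr(\Theta_H\we\Theta_H)\we\eta
=\sum_\alpha\tr(\Theta_{0\bar\alpha}\Theta_{\alpha\bar0}-\Theta_{0\bar0}\Theta_{\alpha\bar\alpha})\;
\ii ds\we d\bar s\we\frac{\omega^n}{n!},
\]
and the sum equals $|\kappa|^2$. Integration over $X$ proves (i).

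(ii) Write $K=He^\xi$ with $\xi$ self-adjoint. Let $H_t=He^{t\xi}$ and $\Theta_t=\Theta_{H_t}$, and let $\pt_{H_t}$ be the $(1,0)$-part of the Chern connection. Differentiating $H_t^{-1}\pt H_t$ with respect to $t$ gives $\dot\Theta_t=\ii\db\pt_{H_t}\xi$. By the Bianchi identity,
\[
\frac{d}{dt}W(H_t)=dd^c\mu_t,\qquad\text{where }\ \mu_t=\int_X\tr(\xi\,\Theta_t)\we\eta .
\]
We have $\mu_0=0$ by \eqref{eq:he}. Since $\xi$ is self-adjoint for $H_t$, Stokes' theorem on the fibers gives
\[
\dot\mu_t=\int_X\ii\tr(\pt_{H_t}\xi\we\db\xi)\we\eta\geq0 .
\]
Hence $M=-\int_0^1\mu_t\,dt$ has the required properties.
\end{proof}

\section{The Weil-Petersson current}
As in \cite{bs}, a moduli space is understood to be a connected component, with its reduced structure. Given a holomorphic map from a manifold to the moduli space, the pull-back of $\oWP$ is locally the Weil-Petersson form of the induced family.

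\begin{theorem}[Biswas-Schumacher]\label{th:mod}
Let $\cM$ be a moduli space of stable vector bundles with fixed determinant on a projective manifold $X$. There is a compactification $\ol\cM$ such that, for every desingularization $\nu:Y\to\ol\cM$, the form $\nu^*\oWP$ extends from $\nu^{-1}(\cM)$ to $Y$ as a closed positive $(1,1)$-current.
\end{theorem}

In Section~\ref{se:mod} we deduce this theorem, by taking a direct image, from the following statement about families.

\begin{theorem}\label{th:fam}
Let $X$ be a compact K\"ahler manifold, $S$ a connected complex manifold, $A\subsetneq S$ a closed analytic subset, and $S'=S\setminus A$. Let $\cE$ be a coherent sheaf on $X\times S$ whose restriction to $X\times S'$ is a vector bundle with stable fibers. Then the coefficients of the form $\oWP$ on $S'$ are locally integrable on $S$, and they define a closed positive current on $S$.
\end{theorem}

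This contains \cite[Theorem~5.3]{bs}, because a flat family with locally free fibers is locally free. We will use two classical facts.
\begin{itemize}
\item[(E1)] A plurisubharmonic function on $S'$ that is locally bounded from above near $A$ extends to a plurisubharmonic function on $S$ \cite[Theorem~I.5.24]{dem}.
\item[(E2)] If a closed positive current on $S'$ has finite mass near every point of $A$, then its extension by zero is closed on $S$ (Skoda \cite{skoda}; see \cite[Theorem~III.2.3]{dem}).
\end{itemize}

\subsection{An initial metric with curvature bounded from above}\label{se:init}
Let $B$ be a ball that is relatively compact in a coordinate chart of $S$, and put $B'=B\setminus A$. The form $\Omega=\omega+dd^c|s|^2$ is a K\"ahler form near the compact set $X\times\ol B$. Let $r$ be the rank of $\cE$ over $S'$. The sheaf $L=(\Lambda^r\cE)^{**}$ is reflexive of rank one on a manifold. It is therefore a line bundle on all of $X\times S$ \cite[Lemma~II.1.1.15]{oss}.

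\begin{proposition}\label{pr:init}
There are a smooth hermitian metric $K$ on $\cE|_{X\times B'}$, a smooth hermitian metric $k$ on $L$ over $X\times S$, and a constant $C>0$, such that on $X\times B'$
\begin{itemize}
\item[(i)] $\langle\Theta_Ke,e\rangle_K\leq C\,|e|_K^2\,\Omega$ for all vectors $e$ of $\cE$;
\item[(ii)] $\det K\leq k$.
\end{itemize}
\end{proposition}

\begin{proof}
Cover $X\times\ol B$ by finitely many open sets $U_j$ on which the dual sheaf $\cE^*$ is generated by finitely many sections. These sections define homomorphisms $f_j:\cE|_{U_j}\to\cO^{m_j}$, which are injective on every fiber of the vector bundle $\cE|_{U_j\cap(X\times S')}$. Choose real functions $\chi_j\in C_c^\infty(U_j)$ without a common zero on $X\times\ol B$, and set
\begin{equation}\label{eq:K}
|e|_K^2=\sum_j\chi_j^2\,|f_j(e)|^2 .
\end{equation}
Every point of $\supp\chi_j\cap(X\times\ol B)$ has a neighborhood on which some $|\chi_l|$ has a positive lower bound and $f_j=a\cdot f_l$ for a bounded holomorphic matrix $a$. Indeed, the components of $f_l$ generate $\cE^*$, also at points over $A$. By compactness there is a constant $C_1$ with
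\begin{equation}\label{eq:comp}
|f_j(e)|\leq C_1|e|_K\qquad\text{on }\supp\chi_j\cap(X\times B').
\end{equation}

(i) Extend a given vector at $x\in X\times B'$ to a local holomorphic section $e$ whose covariant derivative vanishes at $x$. Then $\langle\ii F_Ke,e\rangle_K=-dd^c|e|^2_K$ at $x$. For a holomorphic function $g$ and a real function $\chi$ we have, with $\beta=\chi\,\pt g+2g\,\pt\chi$,
\[
dd^c(\chi^2|g|^2)=\ii\beta\we\ol\beta+|g|^2\big(dd^c(\chi^2)-4\ii\pt\chi\we\db\chi\big).
\]
We apply this to $\chi=\chi_j$ and to the components $g$ of $f_j(e)$. The first term is semipositive. The form in parentheses is bounded and vanishes outside $\supp\chi_j$. Summing and using \eqref{eq:comp}, we get $dd^c|e|_K^2\geq-C_2|e|_K^2\,\Omega$ with $C_2$ independent of $x$ and $e$. So (i) holds for any $C\geq C_2+|c|$.

(ii) Let $\ell_1,\ell_2,\dots$ be the components of all the $\chi_jf_j$. By the Cauchy-Binet formula,
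\[
\det K=\sum_{i_1<\dots<i_r}|\ell_{i_1}\we\dots\we\ell_{i_r}|^2 .
\]
The exterior product of $r$ local sections of $\cE^*$ is a holomorphic section of $(\Lambda^r\cE)^*=L^*$. Hence each $\ell_{i_1}\we\dots\we\ell_{i_r}$ is a smooth section of $L^*$ on $X\times S$ with compact support. So (ii) holds for a large constant multiple of any metric on $L$.
\end{proof}

\subsection{Extension of $\oWP$}\label{se:ext}
\begin{proof}[Proof of Theorem~\ref{th:fam}]
Take $K$, $k$ and $C$ from Proposition~\ref{pr:init}, and put $\gamma=C\Omega$. The form
\[
\theta=(r+1)\gamma+rc\,\omega-\ii F_k
\]
is smooth and closed near $X\times\ol B$. After increasing $C$ it is positive on $X\times\ol B$. On $X\times B'$ we set
\[
N=\gamma\id-\Theta_K,\qquad \tau=\gamma+\tr N,\qquad \psi=\log(\det K/k).
\]
Proposition~\ref{pr:init} says that $\langle Ne,e\rangle_K\geq0$ for all $e$, and that $\psi\leq0$. Since $\tr(\ii F_K)=\ii F_k-dd^c\psi$, we have
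\[
0\leq\tau=\theta+dd^c\psi .
\]

We first bound $W(K)$ in terms of $\tau$. For $r\times r$ matrices $a,b$ and the invariant probability measure $de$ on the unit sphere of $\C^r$,
\[
r(r+1)\int_{|e|=1}\langle ae,e\rangle\langle be,e\rangle\,de=\tr a\,\tr b+\tr(ab),
\]
because $r(r+1)\int e_i\bar e_je_p\bar e_q\,de=\delta_{ij}\delta_{pq}+\delta_{iq}\delta_{pj}$. We expand $\tau^2$ and $\Theta_K\we\Theta_K=(\gamma\id-N)^2$ and apply this formula to the coefficients of $N$:
\begin{align*}
\tau^2+\tr(\Theta_K\we\Theta_K)&=(r+1)\gamma^2+(\tr N)^2+\tr(N\we N)\\
&=(r+1)\gamma^2+r(r+1)\int_{|e|_K=1}\langle Ne,e\rangle_K^2\,de .
\end{align*}
The last line is a positive combination of squares of semipositive $(1,1)$-forms. Multiplying by $\eta$ and integrating over $X$, we obtain
\begin{equation}\label{eq:sq}
2\,W(K)\leq\int_X\tau^2\we\eta\qquad\text{on }B'.
\end{equation}

Next, $\tau^2-\theta^2=dd^c\big(\psi\,(\theta+\tau)\big)$, since $\theta$ and $\tau$ are closed. This gives the usual formula for the Monge-Amp\`ere energy,
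\begin{equation}\label{eq:energy}
\int_X\tau^2\we\eta=\int_X\theta^2\we\eta+dd^cP,\qquad
P=\int_X\psi\,(\theta+\tau)\we\eta .
\end{equation}
The function $P$ is smooth on $B'$, and $P\leq0$ because $\psi\leq0$ and $\theta,\tau\geq0$. The form $\int_X\theta^2\we\eta$ is smooth near $\ol B$, so on $B$ it is at most $C_3\,dd^c|s|^2$ for some $C_3>0$.

Proposition~\ref{pr:don}(ii), applied over $B'$, together with \eqref{eq:sq} and \eqref{eq:energy} yields
\[
0\leq2\,\oWP\leq dd^cu\quad\text{on }B',\qquad u=C_3|s|^2+P+2M\leq C_3|s|^2 .
\]
Thus $u$ is plurisubharmonic and bounded from above. By (E1) it extends to a plurisubharmonic function on $B$. The positive current $dd^cu$ has finite mass on compact subsets of $B$, and hence so does $\oWP$. As $B$ was arbitrary, the coefficients of $\oWP$ are locally integrable on $S$. The positive current that they define is the extension of $\oWP$ by zero, which is closed by (E2).
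\end{proof}

\subsection{Passage to the moduli space}\label{se:mod}
We need the following data from the construction of $\cM$.
\begin{itemize}
\item[(Q)] The space $\cM$ is Zariski open and dense in a complete reduced algebraic space $\ol\cM$. There are a projective scheme $Q$, a coherent sheaf $\cF$ on $X\times Q$, and a reduced locally closed subscheme $R\subset Q$, such that $\cF|_{X\times R}$ is a family of stable bundles whose classifying map is a surjective algebraic morphism $\pi:R\to\cM$.
\end{itemize}
When $\omega_X$ represents an ample line bundle, one takes for $\ol\cM$ the closure of $\cM$ in the projective Gieseker-Maruyama moduli space, and for $\cF$ the universal quotient on the Quot scheme $Q$ from which that space is constructed \cite[Section~4.3]{hl}. The algebraic and analytic moduli spaces agree by \cite{miya}. For other K\"ahler classes see Remark~\ref{re:kahler}.

\begin{proof}[Proof of Theorem~\ref{th:mod}]
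We treat each connected component of $Y$ separately, and so assume that $Y$ is connected and $\nu(Y)$ is an irreducible component of $\ol\cM$. Some irreducible component of $R$ dominates $\nu(Y)$. Cutting it by general hyperplanes, we find an irreducible subvariety $Z\subset R$ for which $\pi:Z\to\nu(Y)$ is dominant and generically finite, say of degree $\delta$. Let $\ol Z$ be its closure in $Q$. Let $S$ be a desingularization of the graph of the meromorphic map $\nu^{-1}\circ\pi:\ol Z\dashrightarrow Y$, with projections
\[
q:S\to\ol Z,\qquad p:S\to Y .
\]
Then $S$ is compact, $p$ is generically finite of degree $\delta$, and $\nu\circ p=\pi\circ q$ on the dense Zariski open set $S'=q^{-1}(Z)$.

The coherent sheaf $(\id\times q)^*\cF$ is a family of stable bundles over $S'$, with Weil-Petersson form $p^*\nu^*\oWP$. By Theorem~\ref{th:fam} this form defines a closed positive current $T$ on $S$ with locally integrable coefficients. As $S\setminus S'$ has measure zero, $T$ equals the smooth form $p^*\nu^*\oWP$ on the whole of $p^{-1}\nu^{-1}(\cM)$. Therefore $\delta^{-1}p_*T$ is a closed positive $(1,1)$-current on $Y$ that restricts to $\nu^*\oWP$ on $\nu^{-1}(\cM)$.
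\end{proof}

\begin{remark}\label{re:kahler}
The data (Q) exist for every K\"ahler form $\omega_X$ on a projective manifold. Fix a very ample line bundle $\cO(1)$. The $\omega_X$-stable bundles with given rank and Chern classes form a bounded family \cite[Proposition~6.3]{gt}, so they all occur as quotients in one Quot scheme $Q$.

Stability is Zariski open among the locally free quotients $E$. Indeed, for a fixed large $m$ every such $E$ embeds into a direct sum of copies of $\cO(m)$. For a subsheaf $G\subset E$ of rank $j$, the line bundle $\cO(jm)\otimes(\det G)^{-1}$ therefore has a nonzero section. If $G$ is destabilizing, the divisor of this section has bounded $\omega_X$-volume, and hence bounded $\cO(1)$-degree. So the $\cO(1)$-degree of $G$ is bounded. By Grothendieck's lemma \cite[Lemma~1.7.9]{hl}, the torsion-free destabilizing quotients lie in finitely many connected components of the relative Quot scheme. Rank and $\omega_X$-degree are constant on each of them, and their images are closed.

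Thus $\cM$ is open and of finite type in the reduced algebraic space of simple sheaves with the given determinant \cite[Theorem~7.4]{ak}. It is separated, as moduli spaces of stable bundles are. By Nagata's theorem for algebraic spaces \cite{clo} it has a compactification $\ol\cM$.
\end{remark}

\subsection{The orbifold case}
A coherent orbifold sheaf is a compatible system of equivariant coherent sheaves on the orbifold charts, as in \cite[Section~2]{bs}.

\begin{theorem}
Theorem~\ref{th:fam} remains true if $X$ is a compact K\"ahler orbifold and $\cE$ is a coherent orbifold sheaf on $X\times S$.
\end{theorem}

\begin{proof}
Stable orbifold bundles carry Hermite-Einstein metrics \cite[Theorem~1]{faulk}. The rest of Section~\ref{se:fam} uses only the implicit function theorem, Stokes' theorem and computations in charts, so it is unchanged.

In Section~\ref{se:init}, $L$ is now an orbifold line bundle. Take each $U_j$ to be an orbifold chart, with finite group $\Gamma_j$. Choose $\chi_j$ invariant, and add to the generators of $\cE^*$ all their $\Gamma_j$-translates. Then $|f_j(e)|^2$ is invariant, so \eqref{eq:K} defines an orbifold metric. In a sufficiently small chart around any point of $X\times\ol B$, this metric is given by \eqref{eq:K} with holomorphic generating systems $f_j$. The estimates in the proof of Proposition~\ref{pr:init} are local, and by compactness they hold uniformly. Section~\ref{se:ext} consists of pointwise identities, fiber integration, and pluripotential theory on the manifold $S$, and it applies as it stands.
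\end{proof}

Consequently Theorem~\ref{th:mod} holds for any moduli space of stable orbifold bundles for which data as in (Q) are given.

\end{document}
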